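\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\pv}{\mathbf{p}}

\title{A Short Convergence Proof for\\ Blind Null-Space Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the convergence results of Noam and Goldsmith for Blind Null Space Learning (BNSL), a cyclic Jacobi technique whose rotations are found by line searches of finite accuracy. A Jacobi cycle is viewed as a lossless linear system with the search errors as its inputs. The global linear rate then follows from one orthogonality relation and superposition. A single further argument gives the quadratic rate for simple, multiple and clustered eigenvalues. The error terms obtained are smaller than the original ones. Two examples show that the original statements need correction: the linear bound fails for exactly three antennas, where we prove a replacement, and the quadratic bound requires an ordering condition that its original proof uses tacitly.
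\end{abstract}

\section{Introduction}

In a Multiple Input Multiple Output (MIMO) cognitive radio network, a Secondary User (SU) can share the band of a Primary User (PU) by transmitting in the null space of the channel $\Hm$ between them. Noam and Goldsmith \cite{NG} showed how the SU can learn this null space with no help from the PU. Their BNSL algorithm diagonalizes the unobserved matrix $\G=\Hm^*\Hm$ by the cyclic Jacobi technique, and finds each rotation by two line searches. They later extended the approach to one-bit observations \cite{NG2}.

The line searches have a finite accuracy $\eta$, so no entry is eliminated exactly. The main result of \cite{NG} is that the algorithm still converges, up to an error determined by $\eta$, at a global linear rate \cite[Theorem 6]{NG} and at an asymptotic quadratic rate \cite[Theorems 7 and 9]{NG}. The proofs follow the errors through explicit formulas for the individual entries, and rely on several results about almost diagonal matrices.

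Our aim is to prove these results without such formulas. Apart from the spectral theorem and the Cauchy--Schwarz inequality, the convergence proofs below use no outside result.

Section \ref{sec:problem} describes the algorithm and fixes notation. Section \ref{sec:step} bounds the error of the blind Jacobi step. Section \ref{sec:conv} reviews earlier proofs and states the convergence theorems. Section \ref{sec:ex} contains the two examples, and Section \ref{sec:concl} concludes. Proofs are given in the appendices.

\section{Problem Formulation}\label{sec:problem}

Let $\G$ be an $n\times n$ Hermitian matrix, where $n\ge2$ is the number of SU antennas. The Euclidean and Frobenius norms are denoted by $\|\cdot\|$, the $b$th coordinate vector by $\ev_b$, and the norm of the strictly upper triangular part of $\X$ by $P(\X)$. For $l<q$, the rotation $\R_{l,q}(\theta,\phi)$ equals the identity except in rows and columns $l,q$, where it is
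\begin{equation}\label{eq:rot}
\tilde\R=\begin{bmatrix}c&-\sigma\\ \bar\sigma&c\end{bmatrix},\qquad c=\cos\theta,\quad \sigma=e^{i\phi}\sin\theta .
\end{equation}
A \emph{cycle} consists of $m=n(n-1)/2$ steps, which visit the pairs $(l,q)$ row by row:
\[
(1,2),\dots,(1,n),\ (2,3),\dots,(2,n),\ \dots,\ (n-1,n).
\]

Put $\W_0=\I$, $\A_k=\W_k^*\G\W_k$ and $P_k=P(\A_k)$. Suppose that step $k$ visits $(l,q)$, and let $S(\theta,\phi)=\mathbf r^*\A_{k-1}\mathbf r$, where $\mathbf r$ is column $l$ of $\R_{l,q}(\theta,\phi)$. The SU observes a monotone function of $S$ and proceeds as follows.
\begin{enumerate}
\item It finds $\hat\phi$ within $\eta$ of a minimizer of $S(\pi/3,\cdot)$.
\item It finds $\tilde\theta\in[-\pi/2,\pi/2]$ within $\eta$ of a minimizer of $S(\cdot,\hat\phi)$.
\item It shifts $\tilde\theta$ by $\pm\pi/2$, if necessary, to obtain $\hat\theta\in[-\pi/4,\pi/4]$, and sets $\W_k=\W_{k-1}\R_{l,q}(\hat\theta,\hat\phi)$.
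\end{enumerate}
As in the analysis of \cite{NG}, nothing else is assumed about the searches. Note that every rotation applied has $|\sigma|^2\le 1/2\le c^2$.

We call the $(l,q)$ entry before the step the \emph{pivot} $p_k$, and the same entry after the step the \emph{residual} $\epsilon_k$. The \emph{pivot block} is the principal submatrix of $\A_{k-1}$ on $\{l,q\}$. The entries of rows $l,q$ outside this block are rotated in pairs, so
\begin{equation}\label{eq:energy}
P_k^2+|p_k|^2=P_{k-1}^2+|\epsilon_k|^2 .
\end{equation}
As in the proofs of \cite{NG}, progress is measured over complete cycles. Thus $k$ is a multiple of $m$ in all statements that compare $P_{k+m}$ with $P_k$, and we write $E_k^2=\sum_{j=k+1}^{k+m}|\epsilon_j|^2$.

\section{The Error of the Blind Jacobi Step}\label{sec:step}

The accuracy $\eta$ enters the analysis only through the following lemma.

\begin{lemma}\label{lem:step}
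If $\B$ is the pivot block of step $j$, then $|\epsilon_j|^2\le\frac52\eta^2\|\B\|^2$. Over a cycle,
\begin{equation}\label{eq:E}
E_k^2\le\tfrac52(2n-3)\,\eta^2\|\G\|^2 .
\end{equation}
If $\G$ is positive semidefinite, both bounds hold with $\frac54$ in place of $\frac52$.
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app:step}.\end{IEEEproof}

For $\eta=0$ the lemma says that the two searches eliminate the pivot, which is \cite[Theorem 2]{NG}. Appendix \ref{app:step} also recovers \cite[Theorem 1]{NG} from the same identity.

\section{Convergence}\label{sec:conv}

\subsection{Overview of Earlier Convergence Proofs}

Forsythe and Henrici \cite{FH} proved that the exact cyclic Jacobi technique converges. Henrici and Zimmermann \cite{HZ} obtained a linear rate by freezing the rotations and regarding a cycle as a linear operator, and Fernando \cite{F} treated the complex case. Hari and Begovi\'c Kova\v{c} \cite{HB} covered a larger class of orderings, and Hari \cite{H15} used the same operators for perturbed processes. The proofs in \cite{NG,HB} expand each entry as a sum of products of sines and cosines, and then collapse the sums by a trigonometric identity. We keep the classical frozen rotations and the classical induction on the order of the matrix. The expansions are replaced by an orthogonality relation, and the errors are kept out of the induction altogether.

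Quadratic convergence of the exact technique is due to Henrici \cite{He} and Wilkinson \cite{W62}. Van Kempen \cite{vK} and Hari \cite{H91} treated multiple eigenvalues, and \cite{H91} also covers clusters; see \cite{H25} for a recent treatment of both rates. N\"otzel and Adhikari \cite{NA} studied the quadratic phase with estimated angles in an optical setting. We use the familiar dichotomy from this literature: either a rotation is small, or the entry it moves is of second order \cite{W68,H91}. Both alternatives are proved here in a few lines, with no perturbation analysis of the angles.

\subsection{Global Linear Convergence Rate}

Let $K_2=1$, $K_3=2$, and $K_n=\frac56\,2^{(n-1)(n-2)/2}$ for $n\ge4$.

\begin{theorem}\label{thm:lin}
For every Hermitian $\G$ and every $t>0$,
\begin{equation}\label{eq:lint}
P_{k+m}^2\le\Big(1-\frac{t}{(1+t)K_n}\Big)P_k^2+(1+t)E_k^2 .
\end{equation}
Moreover, if $n\neq3$, then
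\begin{equation}\label{eq:lin}
P_{k+m}^2\le\big(1-2^{-(n-1)(n-2)/2}\big)P_k^2+15(2n-3)\,\eta^2\|\G\|^2 .
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{app:lin}.\end{IEEEproof}

Theorem 6 of \cite{NG} is \eqref{eq:lin} with $(7+2\sqrt2)(n^2-n)$ in place of $15(2n-3)$. It follows for all $n\ne3$, since $15(2n-3)\le7.5(n^2-n)$.

For $n=3$ the statement in \cite{NG} is false (Example \ref{ex:three}); its proof omits a cross term when squaring a sum. In this case \eqref{eq:lint} with $t=5$ gives \eqref{eq:lin} with the factor $7/12$ instead of $1/2$. Larger $t$ gives any factor above $1/2$ with an $O(\eta^2)$ error term, and the example shows that $1/2$ itself is impossible.

\textbf{Comment:} Any $2m$ consecutive steps contain a cycle, and by \eqref{eq:energy} each of the other $m$ steps adds at most $\frac52\eta^2\|\G\|^2$ to $P^2$. Since $7.5+1.25<7+2\sqrt2$, for $n\neq3$ the bound of \cite{NG} also holds for $P_{k+2m}^2$ when $k$ falls inside a cycle.

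\subsection{Asymptotic Quadratic Convergence Rate}

To treat all spectra at once, fix real numbers, called \emph{centers}, at mutual distance at least $3\delta>0$, such that every eigenvalue of $\G$ is within $\xi\ge0$ of a center. The center of an index $b$ is the one nearest to the current diagonal entry $a_{bb}$.

\begin{theorem}\label{thm:quad}
Assume that $2\delta\xi\le P_k^2\le\delta^2/8$, and that in $\A_k$ the indices that share a center are consecutive. Then
\begin{equation}\label{eq:quad}
P_{k+m}^2\le 96n^4\,\frac{P_k^4}{\delta^2}+\frac32E_k^2 .
\end{equation}
If $\G$ is positive semidefinite, the last term is at most $4(n-1)\eta^2\|\G\|^2$.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{app:quad}.\end{IEEEproof}

Let $\G=\Hm^*\Hm$ have rank $n_r$, where $1\le n_r<n$. Take the distinct eigenvalues as centers, and $\xi=0$. Since $4(n-1)\le2(2nn_r-n_r^2-n_r)$, we obtain \cite[Theorem 7]{NG}, and its two mixed terms in $\eta$ and $P_k$ are not needed. Merging a cluster into one center gives \cite[Theorem 9]{NG}, namely $P_{k+m}=O(P_k^2/\delta)$ as long as $\eta\|\G\|=O(P_k^2/\delta)$.

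The condition on consecutive indices is the usual one for multiple eigenvalues \cite{H91}, and it is vacuous if no two indices share a center. The statements in \cite{NG} omit it, but the block partitions in their proofs assume it. Example \ref{ex:order} shows that it cannot be dropped.

Both rates carry over to the interference. Let the pre-coding matrix $\T_j$ consist of the $n-n_r$ columns of $\W_j$ that correspond to the smallest diagonal entries of $\A_j$.

\begin{corollary}\label{cor}
Let $\lambda_{n_r}$ be the smallest positive eigenvalue of $\G=\Hm^*\Hm$. Then $\|\Hm\T_j\|^2\le2P_j^2/\lambda_{n_r}$ for every $j$.
\end{corollary}
\begin{IEEEproof}
Let $\lambda_b$ and $d_b$ be the eigenvalues and the diagonal entries of $\A_j$, each in decreasing order. Schur's theorem \cite{HJ} states that the partial sums $s_b=\sum_{a\le b}(\lambda_a-d_a)$ are nonnegative, with $s_n=0$. Here $s_{n_r}=\|\Hm\T_j\|^2$, and summation by parts gives
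\[
2P_j^2=\sum_b(\lambda_b^2-d_b^2)=\sum_{b<n}(\lambda_b-\lambda_{b+1}+d_b-d_{b+1})s_b\ge\lambda_{n_r}s_{n_r}.
\]
\end{IEEEproof}

With the distinct eigenvalues as centers we have $\lambda_{n_r}\ge3\delta$, so \eqref{eq:quad} yields \cite[Corollary 8]{NG}.

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:three}
Let $n=3$ and
\[
\G=\begin{bmatrix}2&\eta&\eta\\ \eta&3&-1\\ \eta&-1&2\end{bmatrix},\qquad P_0^2=1+2\eta^2 .
\]
In step $(1,2)$ the exact searches give $\phi=\pi$ and $\theta=\frac12\arctan2\eta\le\eta$, so $\hat\theta=0$ is an admissible output. Let step $(1,3)$ be exact. It has $\hat\phi=\pi$ and $\hat\theta=\pi/4$, and produces $a_{21}=(1+\eta)/\sqrt2$. Step $(2,3)$ preserves $|a_{21}|^2+|a_{31}|^2$, so $P_3^2\ge\frac12+\eta$. For any constant $C$, this exceeds $\frac12P_0^2+C\eta^2\|\G\|^2$ when $\eta$ is small.
\end{example}

\begin{example}\label{ex:order}
Let $\eta=0$ and
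\[
\Hm=\begin{bmatrix}0&1&3\tau&0\\5\tau&0&4\tau&2\end{bmatrix}.
\]
As $\tau\downarrow0$, we have $\G\to\operatorname{diag}(0,1,0,4)$, $P_0=O(\tau)$, and the gap $3\delta$ between distinct eigenvalues tends to $1$. Step $(1,2)$ does nothing. Step $(1,3)$ has $|\hat\theta|=\pi/4$ because $g_{11}=g_{33}$ and $g_{13}\ne0$, and it produces $|a_{21}|=3\tau/\sqrt2$. Since $a_{24}=0$, step $(1,4)$ multiplies this entry by a cosine. The remaining steps preserve the norm of the first column. Hence $P_6\ge3\tau/2$, which is not $O(P_0^2/\delta)$.
\end{example}

\section{Conclusions}\label{sec:concl}

The convergence of the BNSL algorithm rests on two properties of its rotations: their angles are at most $\pi/4$, and their residuals are small. We derived the linear rate, the quadratic rate and the interference bound of \cite{NG} from these properties, subject to two corrections that were shown to be necessary. Inequalities \eqref{eq:lint} and \eqref{eq:quad} do not depend on how the rotations are found, so they apply to any inexact row-cyclic Jacobi technique with the same restriction on the angles.

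\appendices

\section{Proof of Lemma \ref{lem:step}}\label{app:step}

Let the pivot block $\B$ have diagonal entries $\mu+\alpha$, $\mu-\alpha$ and pivot $p$. Its eigenvalues are $\mu\pm r$, where $r^2=\alpha^2+|p|^2$. Write $e^{-i\phi}p=\beta+i\gamma$ with $\beta,\gamma$ real. The first row of $\tilde\R^*\B\tilde\R$ is $(S,\epsilon)$, where
\begin{equation}\label{eq:S}
S=\mu+\alpha\cos2\theta+\beta\sin2\theta,\qquad
e^{-i\phi}\epsilon=\tfrac12\,\partial_\theta S+i\gamma .
\end{equation}
The first search minimizes $\beta$. At a minimizer $\gamma=0$, and $|\partial_\phi\gamma|\le r$, so $|\gamma|\le r\eta$ at $\hat\phi$. At a minimizer in the second search $\frac12\partial_\theta S=0$. This function has slope at most $2r$ in modulus, and only changes sign under a shift by $\pi/2$. Hence $|\epsilon|^2\le4r^2\eta^2+r^2\eta^2$. Now $\|\B\|^2=2\mu^2+2r^2$ is at least $2r^2$, and at least $4r^2$ if $\B$ is positive semidefinite. This proves the bounds for one step.

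For \eqref{eq:E} we use the wavefront ordering \cite{SS}. Each index meets its partners in increasing order. Therefore, sorting the steps of a cycle by $l+q$ only interchanges rotations on disjoint pairs, which commute and do not affect each other's pivot blocks. Pairs with the same sum $l+q$ are disjoint, so their pivot blocks are disjoint submatrices of one matrix unitarily similar to $\G$. There are $2n-3$ possible sums, and thus $\sum\|\B\|^2\le(2n-3)\|\G\|^2$ over the cycle. \hfill$\Box$

\textbf{Comment:} At a local extremum of $S$ we have $\partial_\theta S=0$ and $\partial_\phi S=\gamma\sin2\theta=0$. If $\sin2\theta=0$, then $S$ is constant in $\phi$, so the nearby points $(\theta,\phi')$ are also local extrema. Then $\beta$ vanishes on an interval of phases, and $p=0$. In either case $\gamma=0$, so $\epsilon=0$ and $S(\cdot,\phi)$ is a sinusoid of amplitude $r$ about $\mu$. Every local minimum or maximum therefore eliminates the pivot and is global, which is \cite[Theorem 1]{NG}.

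\section{Proof of Theorem \ref{thm:lin}}\label{app:lin}

We may take $k=0$. Freeze the rotations used in the cycle, and consider the following system, whose state $\X$ is a Hermitian matrix with zero diagonal. In step $(l,q)$ it outputs $p_{lq}=x_{lq}$, replaces $\X$ by $\R_{l,q}^*\X\R_{l,q}$, and overwrites the block on $\{l,q\}$ by $\left[\begin{smallmatrix}0&\epsilon\\ \bar\epsilon&0\end{smallmatrix}\right]$, where $\epsilon$ is an input. Let $\pv$ be the vector of outputs.

The system is real-linear in the initial state and the inputs, and it satisfies \eqref{eq:energy} for all of them. When it starts from the off-diagonal part of $\A_0$ and its inputs are the residuals, its states are the off-diagonal parts of the $\A_j$.

\begin{proposition}\label{prop}
If all inputs are zero, every initial state satisfies $P(\X)^2\le K_n\|\pv\|^2$.
\end{proposition}
\begin{IEEEproof}
Let $\Y$ be the state after step $(1,n)$. Fix $b\ge2$ and put $Z_b=\sum_{q>b}|y_{bq}|^2$. Just after step $(1,b)$, row $b$ of the state is orthogonal to $\ev_1^*$. The steps up to $(1,n)$ then multiply this row by the unitary matrix $\Q=\R_{1,b+1}\cdots\R_{1,n}$. Hence \emph{row $b$ of $\Y$ is orthogonal to the first row of $\Q$}.

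The first row of $\Q$ is a unit vector supported on $\{1,b+1,\dots,n\}$, and its first entry $\kappa$ is a product of $n-b$ cosines. By Cauchy--Schwarz, $\kappa^2|y_{b1}|^2\le(1-\kappa^2)Z_b$, and so
\[
|y_{b1}|^2+Z_b\le Z_b/\kappa^2\le2^{n-b}Z_b .
\]
The left sides add up to $P(\Y)^2$. By \eqref{eq:energy},
\begin{equation}\label{eq:row}
P(\X)^2\le\sum_{q=2}^n|p_{1q}|^2+\sum_{b=2}^{n-1}2^{n-b}Z_b .
\end{equation}
The remaining steps form a cycle of order $n-1$ on the trailing block of $\Y$, for which $P^2=\sum_bZ_b$. Thus, if a constant $K\ge1$ is valid for order $n-1$, then $2^{n-2}K$ is valid for order $n$. Since $K_2=1$ is clearly valid, it remains only to verify $K_4=20/3$.

Let $n=4$. Step $(2,3)$ outputs $y_{23}$ and rotates $(y_{24},y_{34})$ into $(p_{24},z)$, say. Step $(2,4)$ mixes $z$ with the zero in position $(3,2)$, so $|z|^2\le2|p_{34}|^2$. With $c,\sigma$ taken from step $(2,3)$, we have $\frac12c^2+\frac32|\sigma|^2\le1$, and Cauchy--Schwarz gives
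\[
|y_{24}|^2\le(c|p_{24}|+|\sigma||z|)^2\le2|p_{24}|^2+\tfrac23|z|^2 .
\]
The last sum in \eqref{eq:row} is therefore
\[
4|p_{23}|^2+2|y_{24}|^2+2(|p_{24}|^2+|z|^2)\le4|p_{23}|^2+6|p_{24}|^2+\tfrac{20}3|p_{34}|^2 ,
\]
as required.
\end{IEEEproof}

Now write the true pivots as $\pv=\pv'+\pv''$, where $\pv'$ is the response to the initial state with zero inputs, and $\pv''$ is the response to the residuals from the zero state. By \eqref{eq:energy}, $\|\pv''\|\le E_0$. Proposition \ref{prop} then gives
\[
P_0^2/K_n\le\|\pv'\|^2\le(\|\pv\|+E_0)^2\le\frac{1+t}{t}\big(\|\pv\|^2+tE_0^2\big).
\]
Substituting this in $P_m^2=P_0^2-\|\pv\|^2+E_0^2$ proves \eqref{eq:lint}. For $n\ge4$, the choice $t=5$ and \eqref{eq:E} give \eqref{eq:lin}. For $n=2$, it follows from $P_1=E_0$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:quad}}\label{app:quad}

Take $k=0$. By \eqref{eq:energy}, $P_j^2\le P_0^2+E_0^2$ throughout the cycle. If $E_0^2>2P_0^2$, this already proves \eqref{eq:quad}. Otherwise $P_j\le\sqrt3P_0$. Since $\xi\le P_0/(2\sqrt8)$, the number $\rho=2P_0$ satisfies
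\[
P_j+\xi\le\rho<3\delta/4,\qquad 0\le j\le m .
\]
As $\|(\A_j-a_{bb}\I)\ev_b\|\le P_j$, each diagonal entry is within $P_j$ of an eigenvalue, and hence within $\rho$ of its center.

\emph{Rotations between different centers are small.} Consider step $(l,q)$, and mark updated quantities by primes. The first row of $\B\tilde\R=\tilde\R\B'$ reads
\[
c\,(a'_{ll}-a_{ll})=\bar\sigma p+\sigma\bar\epsilon,\qquad
\sigma\,(a_{ll}-a'_{qq})=c\,(p-\epsilon),
\]
where $|p|,|\epsilon|\le\rho$ and $|\sigma|\le c$. By the first equation and the invariance of the trace, each diagonal entry moves by at most $2\rho$. Since $4\rho<3\delta$, no index ever changes its center. If $l$ and $q$ have different centers, then $|a_{ll}-a'_{qq}|\ge3\delta-2\rho\ge\delta$, and the second equation gives
\begin{equation}\label{eq:angle}
|\sigma|\le2\rho/\delta .
\end{equation}

\emph{Entries within one center are of second order.} Let $b\ne q$ share the center $\lambda$, and put $\M=\A_j-\lambda\I$. Each eigenvalue $x$ of $\M$ has $|x|\le\xi$ or $|x|\ge2\delta$, so $|x|\le\xi+x^2/(2\delta)$. Columns $b$ and $q$ of $\M$ have squared norm at most $2\rho^2$. Expanding in an eigenbasis of $\M$ and applying Cauchy--Schwarz,
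\begin{equation}\label{eq:entry}
|a_{bq}|=|\ev_b^*\M\ev_q|\le\xi+\frac{\|\M\ev_b\|\,\|\M\ev_q\|}{2\delta}\le\frac{2\rho^2}{\delta}.
\end{equation}

Now fix $l<b$. Step $(l,b)$ leaves a residual $\epsilon_{lb}$, and each later step $(l,q)$ replaces $a_{bl}$ by $c\,a_{bl}+\bar\sigma a_{bq}$. If $l$ and $q$ have different centers, \eqref{eq:angle} applies. If they share a center, then so does $b$, which lies between them, and \eqref{eq:entry} applies. In both cases $|\bar\sigma a_{bq}|\le2\rho^2/\delta$. Thus, after step $(l,n)$,
\[
|a_{bl}|\le|\epsilon_{lb}|+2n\rho^2/\delta .
\]
The rest of the cycle involves only indices above $l$, and so preserves $\sum_{b>l}|a_{bl}|^2$. By the triangle inequality,
\[
P_m\le E_0+8n\sqrt m\,P_0^2/\delta .
\]
Squaring, with $(u+v)^2\le\frac32u^2+3v^2$ and $m\le n^2/2$, gives \eqref{eq:quad}. The last assertion follows from Lemma \ref{lem:step}, because $\frac{15}8(2n-3)\le4(n-1)$. \hfill$\Box$

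\end{document}
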